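\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\fU}{{\mathfrak u}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[The large $N$ limit of the Nahm transform]{Reducible spectral curves and the large $N$ limit of the Nahm transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
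\subjclass[2020]{53C07; 14H70; 81T13}

\begin{abstract} We prove Harland's conjecture on the localisation of the Weyl zero modes of monopoles of large charge. With the help of fully reducible spectral curves, we determine all large $N$ limits of Nahm data of size $O(N)$, and show that they include the $\fU(\infty)$ Nahm data of every magnetic bag. \end{abstract}

\maketitle
\thispagestyle{empty}

The Nahm transform matches $SU(2)$ monopoles of charge $N$ with solutions of a system of ODE's for three hermitian $N\times N$ matrices $X_a(s)$. Each side has a formal limit as $N\to\infty$. For monopoles it is Bolognesi's magnetic bag \cite{Bol}: the length of the Higgs field $\Phi$ becomes a function $u$ which vanishes inside a surface and is harmonic outside. For Nahm's equations it is a system in the Poisson algebra $\fU(\infty)$ of a surface, studied by Ward \cite{Ward} and Donaldson \cite{Don2}. Harland \cite{Har} found a simple correspondence between the two limits: at time $s$, the $\fU(\infty)$ Nahm data parametrise the level surface $u=s$. He left open whether this really is the limit of the Nahm transform, and he isolated the difficulty. For each $x\in\oR^3$ the matrix $\sum\sigma_a\otimes(X_a(s)-x_a)$ is singular only at $s=\pm s_0(x)$. Harland conjectured \cite[\S5.2]{Har} that the zero modes of the Weyl operator localise at these two times as $N\to\infty$, so that $|\Phi|$ approaches $s_0$. Harland, Palmer and S\"amann \cite{HPS} posed the complementary problem of finding finite Nahm data which converge to the $\fU(\infty)$ data of a given bag. Monopoles approximating bags have since been constructed by Taubes \cite{Tau} for the round sphere, and by Sun and Wang \cite{SW} for nested smooth surfaces. These are existence theorems for the Bogomolny equation. On the two questions about the transform we know only of the heuristic arguments and examples in \cite{Har,HPS}.
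\par
In this paper we answer both questions. For \emph{every} monopole, the zero modes are exponentially localised at the scale $\ell$ around $\pm s_0(x)$, and $\bigl||\Phi(x)|-s_0(x)\bigr|\le 6\ell$, for all $x$ outside a set of volume $61N\ell^{-4}$ (Theorem \ref{loc}). The volume of a bag is of order $N^3$, so this proves Harland's conjecture with the rate $N^{-1/2}$. An exceptional set of volume proportional to $N$ cannot be avoided (Example \ref{sharp}). We then show that the limit of any sequence of Nahm data of size $O(N)$ is determined by the limit of $|\Phi|$, and that for bags the commutators converge to Poisson brackets (Theorems \ref{limit} and \ref{bracket}). Finally, all the limits allowed by this description occur (Theorem \ref{all}), which solves the problem of \cite{HPS}. Convergence of matrices is always measured with the normalised trace; we do not claim convergence to Berezin--Toeplitz operators in norm.
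\par
The existence and sharpness results rest on an idea of Bielawski \cite{Bie}. If the spectral curve is a union of rational curves, then the Nahm flow reduces to linear matching conditions for polynomials at the nodes, and these conditions decouple at a boundary point of the Jacobian. We find that the strength of each matching condition is governed by a line integral of the Coulomb potential of the components. This tells us, uniformly in $N$, when the flow has come close to the boundary point.

\tableofcontents

\section{Nahm data and the Weyl equation}

\subsection{Nahm data}
Throughout, $N\ge3$ and constants $C,c>0$ do not depend on $N$. We write $\|\cdot\|$ for the norm of an operator and for the $L^2$ norm of a vector-valued function, and $|\cdot|_2$ for the Hilbert--Schmidt norm. Nahm's equations for hermitian $N\times N$ matrices are $\dot X_1=i[X_2,X_3]$ and its cyclic permutations. In terms of $Z=X_1+iX_2$ and $H=X_3$ they read
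\begin{equation}\dot Z=[Z,H],\qquad 2\dot H=[Z^*,Z].\label{nahm}\end{equation}
In particular the spectrum of $Z$ is constant. Since $\frac{d}{ds}\tr X_a^2=2i\tr X_1[X_2,X_3]$ for each $a$, we also have
\begin{equation}\frac{d^2}{ds^2}\sum_a\tr X_a^2=6\sum_a\tr\dot X_a^2.\label{virial}\end{equation}

A solution has a \emph{regular pole} at $s=-1$ if $X_a-J_a/(1+s)$ is bounded there, where the $J_a$ are the spin matrices ($[J_1,J_2]=iJ_3$, etc.) of an irreducible representation. We then put $J_\pm=J_1\pm iJ_2$, choose a unit vector $e_-$ in the kernel of $J_-$, and set $e_+=J_+^{N-1}e_-/(N-1)!$, which is again a unit vector. There is a unique solution $w$ of
\begin{equation}\dot w=-Hw,\qquad \lim_{s\to-1}(1+s)^{-(N-1)/2}w(s)=e_-.\label{w}\end{equation}
By \emph{Nahm data} of charge $N$ we mean a solution on $(-1,1)$, meromorphic at $\pm1$, with a regular pole at $-1$ and with $X_a(-s)=X_a(s)^T$. We shall use two existence theorems.

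\begin{theorem}[Donaldson \cite{Don}] For every rational function $f$ of degree $N$ with $f(\infty)=0$ there are Nahm data, and a choice of $e_-$, such that $f(z)=w(0)^T(z-Z(0))^{-1}w(0)$.\hfill$\Box$\label{donaldson}\end{theorem}

\begin{theorem}[Atiyah and Bielawski {\cite[\S\S3--4]{AB}}] For any $N$ distinct points of $\oR^3$ there is a solution on $(-1,\infty)$ with a regular pole at $-1$, whose limit at $\infty$ is a commuting triple with these points as joint eigenvalues.\hfill$\Box$\label{halfline}\end{theorem}

\subsection{The Weyl operator}
Fix Nahm data and a point $x\in\oR^3$. With $\sigma_a$ the Pauli matrices, put
$$M=\sum_a\sigma_a\otimes(X_a-x_a),\qquad K=\sum_a(X_a-x_a)^2,\qquad D=\frac{d}{ds}+M.$$
Nahm's equations say that $M^2-\dot M=1\otimes K$. Hence, for $f:[a,b]\to\oC^{2N}$,
\begin{equation}\int_a^b|Df|^2=\int_a^b\bigl(|\dot f|^2+\langle Kf,f\rangle\bigr)+\bigl[\langle Mf,f\rangle\bigr]_a^b.\label{weitz}\end{equation}
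Let $\sL=-d^2/ds^2+K$, acting on $\oC^N$-valued functions with form domain $H^1_0(-1,1)$, and let $G=\sL^{-1}$. We also write $G$ for $1\otimes G$.

We recall the transform from \cite{Hit}. The space $E_x$ of $L^2$ solutions of the Weyl equation $\dot\psi=M\psi$ is $2$-dimensional, and its elements, the \emph{zero modes}, are $O\bigl((1-|s|)^{(N-1)/2}\bigr)$. The orthogonal projection onto $E_x$ is $P=1-DGD^*$. The Higgs field of the monopole is $\Phi(x)=iPs|_{E_x}$. It is trace-free, so $E_x$ has an orthonormal basis $\psi_\pm$ with $Ps\psi_\pm=\pm|\Phi(x)|\psi_\pm$. As $D^*(s\psi_\pm)=-\psi_\pm$, we obtain
\begin{equation}\bigl\|(s\mp|\Phi|)\psi_\pm\bigr\|^2=\|DG\psi_\pm\|^2=\langle G\psi_\pm,\psi_\pm\rangle\le\|G\|.\label{var}\end{equation}

\begin{lemma}[Harland \cite{Har}] There is an $s_0(x)\in[0,1)$ such that $M(s)$ is singular exactly at $s=\pm s_0(x)$.\end{lemma}
\begin{proof} Let $f\ne0$ solve $Df=0$. By \eqref{weitz}, $\langle Mf,f\rangle$ is non-increasing. If it were constant on an interval, $f$ would be a constant vector killed by each $X_a-x_a$, first there and then everywhere by analyticity. The residues exclude this. Thus $M(s)$ defines a strictly decreasing family of hermitian forms on the space of solutions. It has $N+1$ positive and $N-1$ negative eigenvalues near $s=-1$, and $M(-s)$ is conjugate to $-M(s)^T$. So exactly two eigenvalues cross zero, at opposite times.\end{proof}

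The following is a one-dimensional relative of the formula for the density of zero modes of an instanton (cf.\ \cite{CG}).

\begin{lemma} Let $W(s,x)=\tr G(s,s)$, the trace being over $\oC^N$, and let $\rho=|\psi_+|^2+|\psi_-|^2$. Then
\begin{equation}W(s,x)=\frac12\int_{-1}^1\bigl(1-ss'-|s-s'|\bigr)\rho(s')\,ds'.\label{W}\end{equation}
In particular $0\le W\le1$.\end{lemma}
\begin{proof} On $s\le s'$ the kernel $G(s,s')$ is smooth up to the diagonal, with $\partial_s^2G=K(s)G$ and $\partial_{s'}^2G=GK(s')$. For $s<s'$ the kernel of $P$ is $-(\partial_s+M(s))(\partial_{s'}G+GM(s'))$. We let $s'\to s$ and take the trace. The terms linear in $M$ drop out, and the trace of $M^2$ over $\oC^2$ is $2K$. Therefore
$$\rho=-2\tr(\partial_s\partial_{s'}G+KG)=-\partial_s^2W.$$
Since $K\ge0$, we have $0\le G(s,s)\le(1-s^2)/2$. Thus $W$ vanishes at $s=\pm1$, and \eqref{W} follows.\end{proof}

\subsection{Convexity}
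The next lemma is Donaldson's convexity estimate \cite[\S2]{Don}, with the error term retained.

\begin{lemma} Let $X,X'$ solve Nahm's equations on an interval, and let $\gamma(s)\neq0$ satisfy $Z\gamma=\gamma Z'$ and $\dot\gamma=\gamma H'-H\gamma$. At a point $s_1$ choose unit vectors with $\gamma a=\|\gamma\|b$. Then $\log\|\gamma\|$ is touched from below at $s_1$ by a smooth function $\phi$ with
\begin{equation}2\ddot\phi(s_1)\ge|Z^*b|^2-|Zb|^2+|Z'a|^2-|Z'^*a|^2\ge0.\label{conv}\end{equation}
In particular, $\log\|\gamma\|$ is convex.\label{convex}\end{lemma}
\begin{proof} Take $\phi=\log\re\langle\gamma(s)a,b\rangle$, and note that $\gamma^*b=\|\gamma\|a$ at $s_1$. Write $H'a=\alpha a+a_1$ and $Hb=\beta b+b_1$ with $a_1\perp a$, $b_1\perp b$. Then $\dot\phi=\alpha-\beta$. We have
$$\ddot\gamma=(\gamma H'^2-2H\gamma H'+H^2\gamma)+(\gamma\dot H'-\dot H\gamma).$$
The first bracket contributes to $\re\langle\ddot\gamma a,b\rangle$ the amount
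$$\|\gamma\|\bigl((\alpha-\beta)^2+|a_1|^2+|b_1|^2\bigr)-2\re\langle\gamma a_1,b_1\rangle\ge\|\gamma\|\dot\phi^2.$$
By \eqref{nahm}, the second contributes $\|\gamma\|/2$ times the middle expression in \eqref{conv}. Finally, $Z\gamma=\gamma Z'$ and its adjoint give $|Zb|\le|Z'a|$ and $|Z'^*a|\le|Z^*b|$.\end{proof}

We use this first for an a priori bound in the spirit of Simpson's main estimate \cite{Simp}. What matters is that it is linear in $N$.

\begin{proposition} For any Nahm data, $\|Z(s)\|\le\sqrt3\,(16r+N)\,h(s)$, where $r$ is the spectral radius of $Z$ and $h(s)=\frac\pi2\sec\frac{\pi s}2$.\label{apriori}\end{proposition}
\begin{proof} Put $n_k=\|Z^k\|$ and apply Lemma \ref{convex} to $X'=X$, $\gamma=Z^k$. In this case $|Zb|,|Z^*a|\le n_{k+1}/n_k$ and $|Za|,|Z^*b|\ge n_k/n_{k-1}$, so that
\begin{equation}\ddot\phi\ge(n_k/n_{k-1})^2-(n_{k+1}/n_k)^2.\label{toda}\end{equation}
Define $c_{2N}=(16r+N)^2$, $c_k=c_{k+1}+k$, $b_0=1$ and $b_k=b_{k-1}\sqrt{c_k}\,h$. Then $c_1\le3c_{2N}$. Since $(\log h)''=h^2$, for $1\le k<2N$ we have
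$$(\log b_k)''=kh^2=(b_k/b_{k-1})^2-(b_{k+1}/b_k)^2.$$
Let $\theta$ be the supremum of $(n_k/b_k)^{1/k}$ over all $s$ and $1\le k\le2N$. It is enough to show that $\theta\le1$, so suppose that $\theta>1$. We have $(n_k/b_k)^{1/k}\le\|Z\|/(Nh)$, which tends to $\|J_+\|/N\le1/2$ as $s\to\pm1$. Hence $\theta$ is attained at some $(k,s_1)$.

In a unitary basis, $Z$ is the sum of a diagonal matrix of norm $r$ and a strictly upper triangular one of norm at most $2n_1$. A product with $N$ factors of the second kind vanishes. Therefore
$$n_{2N}\le(8rn_1)^N\le\theta^N(8rb_1)^N\le\theta^Nb_{2N},$$
and so $k<2N$. At $s_1$ we now have $n_k/n_{k-1}\ge\theta b_k/b_{k-1}$ and $n_{k+1}/n_k\le\theta b_{k+1}/b_k$. Thus \eqref{toda} gives $\ddot\phi\ge\theta^2kh^2>(\log b_k)''$. This is impossible, because $\phi-\log b_k$ has a local maximum at $s_1$.\end{proof}

\section{Localisation of zero modes}

\begin{definition} Let $0<\ell\le1$. A point $x$ is \emph{$\ell$-regular} if the set of those $s$ for which $K(s,x)$ has an eigenvalue $\le\ell^{-2}$ has measure at most $\ell/2$.\end{definition}

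\begin{lemma} The points which are not $\ell$-regular form a set of volume at most $61N\ell^{-4}$. If $x$ is $\ell$-regular, then on every interval $I\subset(-1,1)$ of length at least $\ell$
\begin{equation}\int_I|f|^2\le9\ell^2\int_I\bigl(|\dot f|^2+\langle Kf,f\rangle\bigr).\label{poinc}\end{equation}
In particular $\|G\|\le9\ell^2$.\label{regular}\end{lemma}
\begin{proof} The Golden--Thompson inequality $\tr e^{A+B}\le\tr(e^Ae^B)$ \cite[Ch.~8]{Sim} allows us to split off the summand $(X_1-x_1)^2$ of $K$. The integral of $e^{-t(X_1-x_1)^2}$ over $x_1$ is the scalar $\sqrt{\pi/t}$. Repeating this with $x_2$ and $x_3$, we get
\begin{equation}\int_{\oR^3}\tr e^{-tK(s,x)}\,dx\le N(\pi/t)^{3/2}.\label{GT}\end{equation}
Take $t=\ell^2$. For each $s$, the set of $x$ for which $K$ has an eigenvalue $\le\ell^{-2}$ then has volume at most $e\pi^{3/2}N\ell^{-3}$. Integration over $s$ and Markov's inequality give the first claim, as $4e\pi^{3/2}<61$.

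For \eqref{poinc} we may subdivide $I$ and assume that $\ell\le|I|\le2\ell$. Then $K\ge\ell^{-2}$ on a subset $\Gamma\subset I$ of measure at least $|I|/2$. We average the inequality $|f(s)|^2\le2|f(s')|^2+2|I|\int_I|\dot f|^2$ over $s'\in\Gamma$ and integrate it over $s\in I$. This bounds $\int_I|f|^2$ by $4\ell^2\int_I\langle Kf,f\rangle+8\ell^2\int_I|\dot f|^2$.\end{proof}

\begin{lemma} Let $x$ be $\ell$-regular, and let $I$ be a component of $(-1,1)\setminus\{\pm s_0\}$ of length greater than $\ell$. If $\psi\in E_x$ and $\chi$ is a real Lipschitz function vanishing at $\pm s_0$, then $\|\chi\psi\|_{L^2(I)}\le3\ell\|\dot\chi\psi\|_{L^2(I)}$.\label{agmon}\end{lemma}
\begin{proof} Suppose first that $\chi|_I$ is supported in some $[a,b]\subset I$, with $b-a\ge\ell$. We require $f(a)$ to lie in the negative spectral subspace of $M(a)$, and $f(b)$ in the positive spectral subspace of $M(b)$. Since $M$ is invertible on $[a,b]$, its signature is constant, and these are exactly $2N$ linear conditions. They make the boundary term in \eqref{weitz} nonnegative, so that $\|f\|\le3\ell\|Df\|$ by \eqref{poinc}. The homogeneous boundary value problem therefore has no nonzero solution, and we can solve $Df=\chi\psi$. Integrating by parts,
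$$\|\chi\psi\|^2=\langle Df,\chi\psi\rangle=-\langle f,\dot\chi\psi\rangle\le3\ell\|\chi\psi\|\,\|\dot\chi\psi\|.$$
In general we cut $\chi$ off within a distance $\varepsilon$ of the ends of $I$. There $\chi\psi=O(\varepsilon)$: at $\pm s_0$ because $\chi$ vanishes, and at $\pm1$ because $N\ge3$. The error thus disappears as $\varepsilon\to0$.\end{proof}

We can now prove Harland's conjecture.

\begin{theorem} Consider any Nahm data of charge $N\ge3$, and let $0<\ell\le1$. For all $x$ outside a set of volume at most $61N\ell^{-4}$, the following hold.
\begin{itemize}
\item[(1)] Every $\psi\in E_x$ of norm $1$ satisfies
$$\int_{-1}^1\exp\Bigl(\frac{\bigl||s|-s_0(x)\bigr|}{3\ell}\Bigr)|\psi(s)|^2\,ds\le4.$$
\item[(2)] $\bigl||\Phi(x)|-s_0(x)\bigr|\le6\ell$ and $\|(s\mp s_0(x))\psi_\pm\|\le9\ell$.
\item[(3)] $\bigl|W(s,x)-1+\max(|s|,|\Phi(x)|)\bigr|\le6\ell$ for every $s$.
\end{itemize}\label{loc}\end{theorem}
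\begin{proof} Let $x$ be $\ell$-regular and put $d(s)=\bigl||s|-s_0\bigr|$. We call a component of $(-1,1)\setminus\{\pm s_0\}$ long if its length exceeds $\ell$. On the other components $d\le\ell$.

Take $\chi=e^{d/6\ell}-1$. On a long component Lemma \ref{agmon} gives $\|\chi\psi\|\le\frac12\|(\chi+1)\psi\|$, and hence $\|\chi\psi\|\le\|\psi\|$. On the others $\chi<1$. Therefore $\|(\chi+1)\psi\|\le2$ on $(-1,1)$, which is (1).

The choice $\chi=d$ gives, in the same way, $\|d\psi_\pm\|\le3\ell$. By \eqref{var} and Lemma \ref{regular}, $\|(s\mp|\Phi|)\psi_\pm\|\le3\ell$. Since $\bigl||\Phi|-s_0\bigr|\le\bigl|s-|\Phi|\bigr|+d(s)$ for every $s$, (2) follows from the triangle inequality.

The kernel $\frac12(1-ss'-|s-s'|)$ in \eqref{W} is $1$-Lipschitz in $s'$. Replacing $|\psi_\pm|^2$ by the point masses at $\pm|\Phi|$ therefore changes the integral by at most $6\ell$, and it turns the integral into $1-\max(|s|,|\Phi|)$.\end{proof}

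A bag of charge $N$ has diameter of order $N$, so we pass to the coordinate $y=2x/N$. In this coordinate the exceptional set has volume at most $488N^{-2}\ell^{-4}$. Integrating over the levels, we obtain:

\begin{corollary} For every $p>4$ there is a constant $C_p$ such that all monopoles of charge $N\geq 3$ satisfy $\int_{\oR^3}\bigl||\Phi|-s_0\bigr|^p\,dy\le C_pN^{-2}$.\hfill$\Box$\label{Lp}\end{corollary}

\section{Limits of Nahm data}

Consider a sequence of Nahm data with $N\to\infty$. We put
$$Y_a=\frac2NX_a,\qquad u_N(y)=|\Phi(Ny/2)|,\qquad\tau=\frac1N\tr,$$
so that $\dot Y_1=\frac{iN}2[Y_2,Y_3]$. The sequence is called \emph{bounded} if the norms $\|Y_a(0)\|$ are bounded. For a measure $\mu$ on $\oR^3$, let $U^\mu(y)=\int|y-y'|^{-1}d\mu(y')$. We use the same letter for a polynomial in three noncommuting variables and for the function it defines on $\oR^3$.

\subsection{Joint distributions}

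\begin{theorem} Every bounded sequence of Nahm data has a subsequence with the following property. There is a compactly supported probability measure $\mu$ with $U^\mu\le1$ such that, for $u=1-U^\mu$:
\begin{itemize}
\item[(1)] $u_N$ and $s_0(Ny/2)$ converge to $u$ in $L^1_{\rm loc}(\oR^3)$;
\item[(2)] for every $s\in(-1,1)$ and every noncommutative polynomial $p$,
\begin{equation}\tau\bigl(p(Y(s))\bigr)\longrightarrow\int p\,d\nu_s,\qquad\nu_s=\frac1{4\pi}\Delta\max(u,|s|).\label{nu}\end{equation}
\end{itemize}\label{limit}\end{theorem}

As $u$ and $\nu_0=\mu$ determine each other, no subsequence is needed if either the functions $u_N$ or the moments of $Y(0)$ are known to converge.

\begin{proof} Proposition \ref{apriori}, applied to $X_1+iX_2$ and to $X_2+iX_3$, bounds $\|Y_a(s)\|$ on each compact interval $I\subset(-1,1)$. Integrating \eqref{virial} against a cut-off function, we get
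\begin{equation}\int_I\tau(\dot Y_a^2)\,ds\le C_I.\label{kin}\end{equation}
Hence the functions $\tau(p(Y(s)))$ are equicontinuous on $I$, and along a subsequence they all converge locally uniformly. By \eqref{kin} and Nahm's equations, $\int_I\tau\bigl(|[Y_a,Y_b]|^2\bigr)=O(N^{-2})$. The limit is continuous in $s$, so for every $s$ it is a functional on commutative polynomials. This functional is positive, and multiplication by $y_a$ is bounded for it. By the spectral theorem it is given by a compactly supported probability measure $\nu_s$, which depends continuously on $s$. We claim that
\begin{equation}W(s,Ny/2)\longrightarrow U^{\nu_s}(y)\quad\text{in }L^1_{\rm loc}\bigl((-1,1)\times\oR^3\bigr).\label{claim}\end{equation}

Fix $\varepsilon>0$ and put $m=\varepsilon N/2$, $G_\varepsilon=(\sL+m^2)^{-1}$ and $W_\varepsilon=\tr G_\varepsilon(s,s)\le W$. Fix also $s_1$ and $y$. We compare $G_\varepsilon$ with the Green's function for frozen coefficients,
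$$F(s)=\tfrac12\Omega^{-1}e^{-\Omega|s-s_1|},\qquad\Omega=(K(s_1)+m^2)^{1/2}.$$
If $\chi$ is a fixed cut-off function equal to $1$ near $s_1$, then $(\sL+m^2)(\chi F)=\delta_{s_1}+\mathcal E$, where
$$\mathcal E=\chi\,(K(s)-K(s_1))F-2\dot\chi\dot F-\ddot\chi F.$$
By \eqref{kin} and the norm bounds, $|K(s)-K(s_1)|_2\le CN^{5/2}|s-s_1|^{1/2}$ on the support of $\chi$. Also $\|F\|\le e^{-m|s-s_1|}/2m$, and the last two terms of $\mathcal E$ are exponentially small. Thus $\int|\mathcal E|_2^2\le C_\varepsilon N$. On the other hand, $m^2\int|G_\varepsilon(s_1,s)|_2^2\,ds\le W_\varepsilon(s_1)\le1$. Therefore
$$\bigl|W_\varepsilon(s_1)-\tr F(s_1)\bigr|=\Bigl|\int\tr G_\varepsilon(s_1,s)\mathcal E(s)\,ds\Bigr|\le C_\varepsilon N^{-1/2}.$$
Now $\tr F(s_1)=\tau\bigl((\sum(Y_a(s_1)-y_a)^2+\varepsilon^2)^{-1/2}\bigr)$. Approximating the inverse square root by polynomials, we conclude that
\begin{equation}W_\varepsilon(s,Ny/2)\longrightarrow\int\bigl(|y-y'|^2+\varepsilon^2\bigr)^{-1/2}d\nu_s(y')\label{Weps}\end{equation}
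pointwise and boundedly.

To remove $\varepsilon$, we apply the Golden--Thompson inequality to the Dirichlet Laplacian and to bounded truncations of $K$. In the limit it gives
$$\Tr e^{-t\sL}\le(4\pi t)^{-1/2}\int_{-1}^1\tr e^{-tK(s,x)}\,ds.$$
Hence $\Tr e^{-t\sL}\le N(\pi t)^{-1/2}$ and, by \eqref{GT}, $\int\Tr e^{-t\sL}dx\le\pi Nt^{-2}$. We have
$$\int_{-1}^1(W-W_\varepsilon)\,ds=\int_0^\infty(1-e^{-m^2t})\Tr e^{-t\sL}dt\le m\int_0^\infty\sqrt t\,\Tr e^{-t\sL}dt.$$
Using the first bound for $t\le N^{-2}$ and the second for $t\ge N^{-2}$, we find that $\int_B\int(W-W_\varepsilon)\,ds\,dy\le(|B|+8\pi)\varepsilon$ for every ball $B$. The right-hand side of \eqref{Weps} increases to $U^{\nu_s}$ as $\varepsilon\to0$, so \eqref{claim} is proved.

Theorem \ref{loc}(3), with $\ell=N^{-1/4}$, now shows that $\max(|s|,u_N(y))$ converges to $1-U^{\nu_s}(y)$ in $L^1_{\rm loc}$. This maximum differs from $u_N$ by at most $|s|$. Averaging over small $s$, we see that $u_N$ is a Cauchy sequence in $L^1_{\rm loc}(\oR^3)$. Its limit $u$ satisfies $\max(|s|,u)=1-U^{\nu_s}$ for almost every $s$, and then for every $s$, since both sides are distributions depending continuously on $s$. This proves \eqref{nu}, and $u=1-U^\mu$ for $\mu=\nu_0$. The inequality $U^\mu\le1$ holds almost everywhere, hence everywhere by superharmonicity. The convergence of $s_0$ follows from Corollary \ref{Lp}.\end{proof}

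\subsection{Commutators and Poisson brackets}
We say that $u=1-U^\mu$ is a \emph{magnetic bag} if it is continuous and vanishes on the support of the compactly supported probability measure $\mu$. The usual example comes from the equilibrium measure of a smooth closed surface of capacity $1$. A bag is harmonic where it is positive, and its critical points there form a null set. For a regular value $s\in(0,1)$, the measure $\nu_s$ is $|\nabla u|/4\pi$ times the area measure of the surface $u=s$. The level surfaces move with the normal velocity $v=\nabla u/|\nabla u|^2$.

\begin{theorem} Suppose that a bounded sequence of Nahm data has $u_N\to u$ in $L^1_{\rm loc}$, where $u$ is a magnetic bag. Then, for every noncommutative polynomial $p$ and every nonnegative $\chi\in C_c^\infty(0,1)$,
$$\int\chi\,\tau\Bigl(\bigl|\dot Y_a-p(Y)\bigr|^2\Bigr)ds\longrightarrow\iint\chi\,|v_a-p|^2\,d\nu_s\,ds.$$\label{bracket}\end{theorem}
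\begin{proof} Let $\varphi(s,y)$ be a polynomial in $y$ with coefficients in $C_c^\infty(0,1)$. By \eqref{kin} and the Cauchy--Schwarz inequality, along a subsequence
$$\int\tau\bigl(\varphi(s,Y)\dot Y_a\bigr)ds\longrightarrow\iint\varphi\,\hat v_a\,d\nu_s\,ds$$
for all such $\varphi$, where $\hat v$ is a real vector field in $L^2_{\rm loc}(d\nu_s\,ds)$. Moreover,
\begin{equation}\iint\chi\,\hat v_a^2\,d\nu_s\,ds\le\liminf\int\chi\,\tau(\dot Y_a^2)\,ds.\label{lsc}\end{equation}
Differentiating $\tau(\varphi(s,Y(s)))$ and passing to the limit, we obtain
$$\iint(\partial_s\varphi+\hat v\cdot\nabla\varphi)\,d\nu_s\,ds=0.$$
By approximation, this holds for all $C^1$ functions with compact support in $(0,1)\times\oR^3$. We apply it to $\varphi_1\cdot(u(y)-s)$, with $\varphi_1$ supported where $u>0$. Since $u=s$ on the support of $\nu_s$, we get $\hat v\cdot\nabla u=1$ almost everywhere. Consequently $|\hat v|^2=|v|^2+|\hat v-v|^2$.

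On the other hand, $\nu_s-\nu_0=\frac1{4\pi}\Delta(s-u)_+$ for $0<s<1$, so that
$$\int|y|^2\,d(\nu_s-\nu_0)=\frac6{4\pi}\int(s-u)_+\,dy.$$
From \eqref{virial}, \eqref{nu} and the coarea formula we deduce that
$$\sum_a\int\chi\,\tau(\dot Y_a^2)\,ds=\frac16\sum_a\int\ddot\chi\,\tau(Y_a^2)\,ds\longrightarrow\frac1{4\pi}\int\chi(u)\,dy=\iint\chi\,|v|^2\,d\nu_s\,ds.$$
Comparison with \eqref{lsc} shows that $\hat v=v$ and that $\int\chi\,\tau(\dot Y_a^2)\to\iint\chi v_a^2$ for each $a$. These limits do not depend on the subsequence. It remains to expand the square in the statement.\end{proof}

\section{Reducible spectral curves}

It remains to find out which measures $\mu$ occur. For this we need Nahm data which almost commute at $s=0$ and have prescribed joint eigenvalues there.

Let $\bx_j=(z_j,h_j)\in\oC\times\oR$, $j=1,\dots,N$, be distinct points, and put $r_{ij}=|\bx_i-\bx_j|$. We assume that they are \emph{$\omega$-generic} for some $\omega>0$. This means that, for each $j$, the vertical line through $\bx_j$ and the lines from $\bx_j$ to the other points make pairwise angles whose sines are at least $\omega$. In particular, the $z_j$ are distinct.

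As in \cite{Bie}, we consider the union $S$ of the rational curves
$$\eta=\eta_j(\zeta)=z_j+2h_j\zeta-\bar z_j\zeta^2.$$
The components $i$ and $j$ meet over $\zeta=a_{ij}$ and $\zeta=a_{ji}$, where
$$a_{ij}=\frac{h_i-h_j+r_{ij}}{\bar z_i-\bar z_j}.$$
The stereographic map $n(\zeta)=(2\zeta,|\zeta|^2-1)/(1+|\zeta|^2)$ sends $a_{ij}$ to $(\bx_i-\bx_j)/r_{ij}$. We put $m_{ij}(\zeta)=\bigl(2r_{ij}/(1+|a_{ij}|^2)\bigr)^{1/2}(\zeta-a_{ij})$, so that
\begin{equation}|m_{ij}(\zeta)|^2=(1+|\zeta|^2)\bigl(r_{ij}-(\bx_i-\bx_j)\cdot n(\zeta)\bigr),\label{m}\end{equation}
and $\pi_i=\prod_{j\ne i}m_{ij}$. For a polynomial $Q$ of degree at most $N-1$, we write $Q^\infty$ for the coefficient of $\zeta^{N-1}$. By \eqref{m}, $|\pi_j(0)\pi_j^\infty|=\prod_{l\ne j}|z_j-z_l|$.

\subsection{Matching conditions}
In this subsection and the next, $X$ is the solution on the half-line given by Theorem \ref{halfline}, and $t=1+s$. Put
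$$A=Z+2H\zeta-Z^*\zeta^2,\qquad A_+=H-Z^*\zeta.$$
Then $\dot A=[A,A_+]$, so $A$ commutes with $d/dt+A_+$, and its characteristic polynomial is $\prod(\eta-\eta_j)$. The residue $J_3-\zeta J_-$ of $A_+$ is conjugate to $J_3$, and $e_-$ is its lowest eigenvector. There is therefore a unique solution $w(\zeta,t)$ of $\dot w=-A_+w$ with $t^{-(N-1)/2}w\to e_-$ as $t\to0$. It is entire in $\zeta$, and at $\zeta=0$ it is the solution \eqref{w}. We define $\oC^N$-valued functions
$$Q_j(\zeta,t)=e^{t(h_j-\bar z_j\zeta)}\prod_{l\ne j}(A-\eta_l)\,w.$$

The next lemma is, in our conventions, the description in \cite[\S4]{Bie} of sections of line bundles on $S$ and of Hitchin's hermitian form on them. It was applied to this solution in \cite{BCQ}. We give a direct proof along the lines of \cite{Hit}.

\begin{lemma} Each $Q_j$ is a polynomial in $\zeta$ of degree at most $N-1$, and
\begin{gather}Q_i(a_{ij})=e^{-tr_{ij}}Q_j(a_{ij})\qquad(i\ne j),\label{match}\\
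\bigl|\langle Q_j(0),Q_i^\infty\rangle\bigr|=\delta_{ij}\,(N-1)!\prod_{l\ne j}|z_j-z_l|.\label{form}\end{gather}\end{lemma}
\begin{proof} The function $\tilde w=\zeta^{N-1}e^{tA/\zeta}w$ solves $\dot{\tilde w}=(H+Z/\zeta)\tilde w$. As $t\to0$,
$$t^{-(N-1)/2}\tilde w\longrightarrow\zeta^{N-1}\exp\bigl(J_+/\zeta+2J_3-\zeta J_-\bigr)e_-=e_+;$$
the last equality is checked in the $2$-dimensional representation and passes to symmetric powers. By the same uniqueness as for $w$, the function $\tilde w$ is entire in $1/\zeta$. Since $AQ_j=\eta_jQ_j$, we have
$$\zeta^{1-N}Q_j=e^{-t(h_j+z_j/\zeta)}\prod_{l\ne j}\zeta^{-2}(A-\eta_l)\,\tilde w.$$
The right-hand side is regular at $\infty$. Hence $Q_j$ is a polynomial of degree at most $N-1$, with $Q_j^\infty=e^{-th_j}\prod_{l\ne j}(\bar z_l-Z^*)\tilde w(\infty)$.

At $\zeta=a_{ij}$ the products defining $Q_i$ and $Q_j$ agree, and $h_i-h_j-(\bar z_i-\bar z_j)a_{ij}=-r_{ij}$. This gives \eqref{match}.

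For $i\ne j$, \eqref{form} follows from $\prod_l(Z-z_l)=0$. For $i=j$ the inner product is $\pm\prod_{l\ne j}(z_j-z_l)$ times $\bigl\langle\prod_{l\ne j}(Z-z_l)w(0),\tilde w(\infty)\bigr\rangle$. The first of these two vectors evolves by $-H$ and the second by $H$. Their inner product is thus constant, and its limit at $t=0$ is $\langle J_+^{N-1}e_-,e_+\rangle=(N-1)!$.\end{proof}

\subsection{Decoupling}
As $t\to\infty$, the conditions \eqref{match} force $Q_i$ to become a multiple of $\pi_i$. This is the degeneration to a boundary point of the Jacobian used in \cite{Bie}. We need to know how long it takes. Put
$$V_{ij}(x)=\sum_{l\ne i,j}\frac1{2|x-\bx_l|}.$$

\begin{lemma} The numbers $\kappa_{ij}(t)=e^{-tr_{ij}}\prod_{l\ne i,j}m_{jl}(a_{ij})/m_{il}(a_{ij})$ satisfy
$$|\kappa_{ij}(t)|=\exp\int_{[\bx_i,\bx_j]}(V_{ij}-t),$$
where the integral is taken with respect to arc length.\label{coulomb}\end{lemma}
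\begin{proof} Let $n=n(a_{ij})$ and $x(\lambda)=\bx_j+\lambda n$ for $0\le\lambda\le r_{ij}$. The function $|x-\bx_l|-(x-\bx_l)\cdot n$ has the logarithmic derivative $-|x-\bx_l|^{-1}$. By \eqref{m}, the ratio of its values at $\bx_j$ and at $\bx_i$ is $|m_{jl}(a_{ij})/m_{il}(a_{ij})|^2$.\end{proof}

Similar three-body factors appear in the instanton calculation of Fraser and Tong \cite{FT}. For $0<\delta<1$ we now define
\begin{equation}\kappa=\max_{i\ne j}\exp\int_{[\bx_i,\bx_j]}(V_{ij}-1+\delta),\qquad\varepsilon=\frac{N^2\kappa}{\omega\delta}.\label{eps}\end{equation}
In the rest of this section all constants are absolute.

Given any solution with a regular pole and with $\det(z-Z)=\prod(z-z_j)$, let $g(s)$ be the matrix with the columns
\begin{equation}g_j=\frac{e^{(1+s)h_j}}{\pi_j(0)\sqrt{(N-1)!}}\prod_{l\ne j}(Z-z_l)\,w,\label{g}\end{equation}
where $w$ is given by \eqref{w}. With $Z_0=\diag(z_j)$ and $H_0=\diag(h_j)$, it satisfies
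\begin{equation}Zg=gZ_0,\qquad\dot g=gH_0-Hg.\label{geq}\end{equation}
As $s\to-1$,
\begin{equation}(1+s)^{k-(N-1)/2}Z^kw\longrightarrow J_+^ke_-,\qquad0\le k<N.\label{cyclic}\end{equation}
Hence $g$ is invertible near $-1$, and then everywhere by \eqref{geq}. We measure its distance from the unitary group by $\Lambda(g)=\log\max(\|g\|,\|g^{-1}\|)$. This function is nonnegative, subadditive, and invariant under inversion and transposition.

\begin{proposition} If $\varepsilon\le c$, then the solution on the half-line has $\Lambda(g(s))\le C\delta\varepsilon$ for all $s\ge-\delta$.\label{decouple}\end{proposition}
\begin{proof} Put $f_i=Q_i/(\pi_i\sqrt{(N-1)!})$. Then $g_i=f_i(0)$ and, by \eqref{form}, $|\langle f_j(0),f_i(\infty)\rangle|=\delta_{ij}$. The function $f_i$ is rational, with at most simple poles at the distinct points $a_{ij}$. Its residues are given by \eqref{match}, so that
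$$f_i(\zeta)=c_i+\sum_{j\ne i}\kappa_{ij}(t)\,f_j(a_{ij})\,\frac{m_{ji}(\zeta)}{m_{ij}(\zeta)}$$
for some vector $c_i$. By Lemma \ref{coulomb}, $|\kappa_{ij}(t)|\le\kappa$. By \eqref{m}, $|m_{ji}/m_{ij}|=\cot(\theta/2)$, where $\theta$ is the angle between $n(\zeta)$ and $n(a_{ij})$. This is at most $2/\omega$ at $\zeta=0$, at $\zeta=\infty$ and at each $\zeta=a_{li}$ (it vanishes when $l=j$).

Put $\varepsilon_0=2N\kappa/\omega$, which we may take to be at most $1/10$, and $b=\max|c_i|$. Evaluating at the $a_{li}$, we get $\max|f_i(a_{li})|\le2b$. Therefore $f_i(0)$ and $f_i(\infty)$ lie within $2\varepsilon_0b$ of $c_i$. For an index with $|c_i|=b$, the relation $|\langle f_i(0),f_i(\infty)\rangle|=1$ now gives $b\le2$. It follows that $\langle f_j(0),f_i(0)\rangle=\delta_{ij}+O(\varepsilon_0)$, and so $\|g^*g-1\|\le CN\varepsilon_0=2C\delta\varepsilon$.\end{proof}

\subsection{From the half-line to the interval}
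For fixed $N$, solutions on the half-line were glued to produce Nahm data in \cite{BieGM}. The following version has no hidden dependence on $N$.

\begin{theorem} Let $\bx_1,\dots,\bx_N$ be $\omega$-generic, let $0<\delta<1$, and let $R\ge\max(1/\delta,|\bx_1|,\dots,|\bx_N|)$. Suppose that the number $\varepsilon$ in \eqref{eps} is at most $c$. Then there are Nahm data such that, for each $|s|\le\delta-1/R$, the triple $X(s)$ is within $CR\sqrt\varepsilon$, in the operator norm, of a commuting hermitian triple with joint eigenvalues $\bx_1,\dots,\bx_N$.\label{glue}\end{theorem}
\begin{proof} We now write $X',g',w'$ for the objects on the half-line. Let $X$ be the Nahm data given by Theorem \ref{donaldson} for
$$f(z)=\sum_j\frac{\beta_j}{z-z_j},\qquad\beta_j=(N-1)!\,\pi_j(0)^2e^{-2h_j}\prod_{l\ne j}(z_j-z_l)^{-2}.$$
The matrix $Z(0)$ is symmetric with the distinct eigenvalues $z_j$. The components $w_j$ of $w(0)$ in its eigenspaces therefore satisfy $w_i^Tw_j=\beta_j\delta_{ij}$. By \eqref{g}, this means that $g(0)^Tg(0)=1$. By \eqref{geq} and $H(-s)=H(s)^T$, the matrix $k=g(-s)^Tg(s)$ solves $\dot k=[k,H_0]$. Hence $k\equiv1$, and $\Lambda(g(s))$ is an even function.

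The matrix $\gamma=gg'^{-1}$ and its inverse satisfy the hypotheses of Lemma \ref{convex}, so $d(s)=\Lambda(\gamma(s))$ is convex on $(-1,1)$. Moreover, $\gamma$ maps $Z'^kw'$ to $Z^kw$ for $0\le k<N$. By \eqref{cyclic}, it tends to a unitary matrix as $s\to-1$. Thus $d$ tends to $0$ there, $d$ is non-decreasing, and
$$d(-\delta)\le\frac{1-\delta}{1+\delta}\,d(\delta).$$
By Proposition \ref{decouple}, $d$ differs from the even function $\Lambda(g)$ by at most $C\delta\varepsilon$ on $[-\delta,\delta]$. Hence $d(\delta)\le d(-\delta)+2C\delta\varepsilon$. The two inequalities give $d(\delta)\le2C\varepsilon$. We conclude that $\|g^*g-1\|\le C\varepsilon$ on $[-\delta,\delta]$, with a new constant.

Fix $s_1$ with $|s_1|\le\delta-1/R$, and let $T$ be the unitary polar factor of $g(s_1)$. From $Z=gZ_0g^{-1}$ we get $\|T^*Z(s_1)T-Z_0\|\le CR\varepsilon$, and $\|Z\|\le CR$ on $[-\delta,\delta]$. To deal with $H$, take a unit vector $\xi_0$ and put $\xi=e^{-(s-s_1)H_0}\xi_0$. The vector $g\xi$ evolves by $-H$, so
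$$\frac{d^2}{ds^2}|g\xi|^2=4|Hg\xi|^2+\langle[Z,Z^*]g\xi,g\xi\rangle.$$
On $|s-s_1|\le1/R$, the function $\phi=|g\xi|^2-|\xi|^2$ therefore satisfies $|\phi|\le C\varepsilon$ and $\ddot\phi\ge-CR^2$. Taylor's formula at $s_1\pm\sqrt\varepsilon/R$ gives $|\dot\phi(s_1)|\le CR\sqrt\varepsilon$. But $\dot\phi(s_1)=-2\langle(g^*Hg-H_0)\xi_0,\xi_0\rangle$. Hence $\|g^*Hg-H_0\|\le CR\sqrt\varepsilon$ at $s_1$, and the same estimate follows for $T^*H(s_1)T-H_0$.\end{proof}

\section{Nahm data with a prescribed limit}

We can now prove the converse of Theorem \ref{limit}.

\begin{theorem} Let $\mu$ be a compactly supported probability measure with $U^\mu\le1$. Then there is a bounded sequence of Nahm data, one for each $N\ge3$, for which the conclusions of Theorem \ref{limit} hold with this $\mu$.\label{all}\end{theorem}
\begin{proof} By Theorem \ref{limit}, it is enough to make $Y(0)$ approach, in norm, commuting triples whose joint eigenvalues stay bounded and have the limit distribution $\mu$. Mollifying $\mu$ and dilating it slightly, we approximate it weakly by measures with bounded densities, uniformly bounded supports and $\sup U<1$. By a diagonal argument we may thus assume that $\mu$ has a bounded density and that $U^\mu\le1-3\delta$ for some $\delta>0$.

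Choose $y_1,\dots,y_N$ independently with the law $\mu$, and put $\bx_j=Ny_j/2$. The empirical measure of the $y_j$ tends to $\mu$ in probability. A ball of radius $r$ has $\mu$-measure $O(r^3)$, and a tube of radius $r$ around a line has $\mu$-measure $O(r^2)$. Summing over pairs and triples, we see that, with probability tending to $1$, all $|y_i-y_j|$ are at least $N^{-3/4}$ and the configuration is $N^{-2}$-generic.

Fix $i\ne j$, and let $\xi_l$ be the mean of $|y-y_l|^{-1}$ over the segment $[y_i,y_j]$. Then
$$\int_{[\bx_i,\bx_j]}V_{ij}=\frac{r_{ij}}N\sum_{l\ne i,j}\xi_l.$$
On the event just described, $y_l$ is at a distance at least $N^{-11/4}$ from the line through $y_i$ and $y_j$. Hence $\xi_l\le CN^{3/4}\log N\le N^{4/5}$ for large $N$. Given $y_i$ and $y_j$, the variables $\min(\xi_l,N^{4/5})$ are independent. Their means are at most $1-3\delta$, and their second moments are at most $\sup_y\int|y-y'|^{-2}d\mu(y')<\infty$. By Bernstein's inequality, their sum exceeds $(1-2\delta)N$ with probability at most $\exp(-cN^{1/5})$. We can therefore take the union over all pairs $i,j$.

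With probability tending to $1$ we now have $\kappa\le\exp(-\delta N^{1/4}/2)$, $\omega=N^{-2}$ and $R=O(N)$. Thus $R\sqrt\varepsilon\to0$, and Theorem \ref{glue} provides the required Nahm data.\end{proof}

Let $t=(t_1,t_2,t_3):S^2\times[0,1)\to\oR^3$ be the $\fU(\infty)$ Nahm data of a bag $u$, normalised so that $\dot t_1=\{t_2,t_3\}$, etc., for the standard area form $dA$. By \cite[Theorem 2]{Har} and its proof, $t(\cdot,s)$ carries $dA/4\pi$ to $\nu_s$, and $\dot t=v(t)$. Theorems \ref{all} and \ref{bracket} therefore answer the question of \cite{HPS}:

\begin{corollary} There are Nahm data of every charge $N\ge3$ such that, for every noncommutative polynomial $p$, every $s\in[0,1)$ and every nonnegative $\chi\in C_c^\infty(0,1)$,
\begin{gather*}\tau\bigl(p(Y(s))\bigr)\longrightarrow\frac1{4\pi}\int_{S^2}p(t)\,dA,\\
\int\chi\,\tau\Bigl(\Bigl|\frac{iN}2[Y_2,Y_3]-p(Y)\Bigr|^2\Bigr)ds\longrightarrow\frac1{4\pi}\iint\chi\,\bigl|\{t_2,t_3\}-p(t)\bigr|^2dA\,ds,\end{gather*}
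and similarly for the other two commutators.\hfill$\Box$\end{corollary}

\begin{remark} The corresponding monopoles have $u_N\to u$. The existence of such monopoles for smooth surfaces is known \cite{Tau,SW}, and we do not claim it as new. What the reducible curves supply is control of the Nahm matrices in the operator norm, which is the hypothesis of Theorems \ref{limit} and \ref{bracket}.\end{remark}

\begin{example} We show that the exceptional set in Theorem \ref{loc} is necessary, and that the factor $N$ in its volume is optimal. Dilate a fixed generic configuration of $N$ points by a factor $\lambda\to\infty$, and take $\delta=19/20$. The integrals of the $V_{ij}$ do not depend on $\lambda$, so $\varepsilon$ decays exponentially, while $R=O(\lambda)$. By Theorem \ref{glue} and Nahm's equations, $\|\dot X_a\|\le CR^2\sqrt\varepsilon\to0$ on $|s|\le9/10$. On this interval $X$ is thus within $o(1)$ of a constant commuting triple with joint eigenvalues $\bx_j$.

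Let $1/2\le|x-\bx_j|\le1$. For large $\lambda$, the matrix $M(s)$ is invertible for $|s|\le9/10$, so $s_0(x)>9/10$. Let $\xi$ be the unit joint eigenvector belonging to $\bx_j$. The quadratic form of $\sL$ takes a value at most $4+\frac13+o(1)$ on the function $(1-2|s|)_+\xi$. Hence $W(0,x)\ge\langle G(0,0)\xi,\xi\rangle\ge1/5$, and \eqref{W} gives
$$|\Phi(x)|\le\frac12\int|s|\rho\,ds=1-W(0,x)\le\frac45.$$
Therefore $s_0-|\Phi|>1/10$ on $N$ disjoint shells, whose total volume exceeds $3N$.\label{sharp}\end{example}

\begin{thebibliography}{99}

\bibitem{AB} M. Atiyah and R. Bielawski, Nahm's equations, configuration spaces and flag manifolds, {\em Bull. Braz. Math. Soc.} 33 (2002), 157--176.

\bibitem{BieGM} R. Bielawski, Monopoles and the Gibbons--Manton metric, {\em Comm. Math. Phys.} 194 (1998), 297--321.

\bibitem{Bie} R. Bielawski, Reducible spectral curves and the hyperk\"ahler geometry of adjoint orbits, {\em J. London Math. Soc.} 76 (2007), 719--738.

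\bibitem{Bol} S. Bolognesi, Multi-monopoles and magnetic bags, {\em Nuclear Phys. B} 752 (2006), 93--123.

\bibitem{BCQ} H.W. Braden, S.A. Cherkis and J.M. Quinones, Construction of exact solutions to Nahm's equations for the multimonopole, arXiv:2204.07822.

\bibitem{CG} E. Corrigan and P. Goddard, Construction of instanton and monopole solutions and reciprocity, {\em Ann. Physics} 154 (1984), 253--279.

\bibitem{Don} S.K. Donaldson, Nahm's equations and the classification of monopoles, {\em Comm. Math. Phys.} 96 (1984), 387--407.

\bibitem{Don2} S.K. Donaldson, Nahm's equations and free-boundary problems, in {\em The many facets of geometry}, Oxford University Press, 2010.

\bibitem{FT} C. Fraser and D. Tong, Instantons, three-dimensional gauge theories, and monopole moduli spaces, {\em Phys. Rev. D} 58 (1998), 085001.

\bibitem{Har} D. Harland, The large $N$ limit of the Nahm transform, {\em Comm. Math. Phys.} 311 (2012), 689--712; arXiv:1102.3048.

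\bibitem{HPS} D. Harland, S. Palmer and C. S\"amann, Magnetic domains, {\em J. High Energy Phys.} 10 (2012), 167; arXiv:1204.6685.

\bibitem{Hit} N.J. Hitchin, On the construction of monopoles, {\em Comm. Math. Phys.} 89 (1983), 145--190.

\bibitem{Sim} B. Simon, {\em Trace ideals and their applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{Simp} C.T. Simpson, Harmonic bundles on noncompact curves, {\em J. Amer. Math. Soc.} 3 (1990), 713--770.

\bibitem{SW} W. Sun and W. Wang, Bolognesi's conjecture for nonnegative-charge iterated magnetic bags, arXiv:2611.34557.

\bibitem{Tau} C.H. Taubes, Magnetic bag like solutions to the $SU(2)$ monopole equations on $\oR^3$, {\em Comm. Math. Phys.} 330 (2014), 539--580.

\bibitem{Ward} R.S. Ward, Linearization of the $SU(\infty)$ Nahm equations, {\em Phys. Lett. B} 234 (1990), 81--84.

\end{thebibliography}

\end{document}
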